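\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\no}[1]{\left\|#1\right\|}

\begin{document}

\title[Global boundary control of the Ginzburg-Landau equation]
{The Ginzburg-Landau equation in several dimensions: global boundary control, finite-dimensional stabilization and minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the unstable zero state of the real Ginzburg-Landau (Allen-Cahn) equation can be reached from all initial data by a Neumann control acting on an open part of the boundary. The dimension, the domain and the control region are arbitrary. First, we show that global null controllability and global rapid stabilization by a feedback involving finitely many Fourier modes are both equivalent to the existence of a control that flips one stable phase. In that case, one bang-bang signal, independent of the initial datum, brings all solutions simultaneously into any prescribed neighborhood of zero. The proof is based on the Borsuk-Ulam theorem. Next, we translate this criterion into geometry. The classical multiplier condition is sufficient for all values of the parameters, while for strong instability the obstructions are regions trapped by mean curvature. For a ball controlled on a spherical cap, the threshold is exactly the hemisphere. For a generic mean-convex manifold of dimension at most seven controlled on its whole boundary, global control is possible if and only if no closed minimal hypersurface bounds a region. Finally, on convex domains we extend global null controllability to the complex Ginzburg-Landau equation with variational coefficients.
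\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two objectives, both of which concern the boundary control problem
\begin{equation}\label{cgl}
\begin{aligned}
&u_t-(\nu+i\alpha)\Delta u-\gamma u+(\kappa+i\beta)|u|^pu=0,\quad (x,t)\in M\times(0,\infty),\\
&u(x,0)=u_0(x),\\
&\p_nu=b\ \text{ on }\p M,\qquad b=0\ \text{ on }\p M\setminus\Gamma,
\end{aligned}
\end{equation}
where $\nu,\gamma,\kappa,p>0$ and $\alpha,\beta\in\R$. Here $M$ is a smooth, compact, connected Riemannian manifold of dimension $d$ with boundary, for instance the closure of a smooth bounded domain in $\R^d$. The outward unit normal is denoted by $n$, and $\Gamma$ is a nonempty open subset of $\p M$. The initial datum is continuous, and a \emph{control} is any measurable function $b$ that is bounded on bounded time intervals and vanishes off $\Gamma$.

The first objective is to find a necessary and sufficient condition for \emph{every} solution to be controllable and stabilizable to the unstable zero state. We do this for the real Ginzburg-Landau equation, that is, for $\alpha=\beta=0$ and real $u_0,b$. After rescaling $u$ and $t$, this equation reads
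\begin{equation}\label{ac}
u_t=\cL u:=\e^2\Delta u+f(u),\qquad \p_nu=b,\qquad f(u)=u-|u|^pu,\qquad \e^2=\nu/\gamma .
\end{equation}
Its stable phases are $u\equiv\pm1$, and the number of unstable modes of $u\equiv0$ grows like $\e^{-d}$ as $\e\to0$. The second objective is to express this condition through the geometry of $(M,\Gamma)$.

Equation \eqref{cgl} is the standard amplitude equation near the onset of an instability, and \eqref{ac} is also the basic model of phase transitions. Our starting point is the work of Mantzavinos, \"Ozsar{\i} and Y{\i}lmaz \cite{MOY}. They stabilize \eqref{cgl} on an interval, at any prescribed rate, by a Neumann feedback that involves finitely many Fourier modes, provided that the initial datum is small. The related results on boundary or localized control in \cite{ASK,RZ,KOY,XXZ,XZ} are also linear or local. For large data, the superlinear absorption prevents null controllability in short time \cite{FZ,XZ}. In large time, null controllability is known when the nonlinearity is dissipative and zero is stable \cite{AT}.

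When zero is unstable, the main tool for large data is the method of Coron and Tr\'elat \cite{CT}, which moves the solution along a path of steady states. On an interval such paths are found in the phase plane, and they always exist when $f$ is odd. Pouchol, Tr\'elat and Zuazua \cite{PTZ} and Ruiz-Balet and Zuazua \cite{RBZ} developed this method for bistable equations with constrained controls, and showed that steady states can act as barriers; see also \cite{MRZ} for heterogeneous media. These are the works closest to ours. In several dimensions, the paths in \cite{RBZ} are restrictions of radial solutions, so they need a Euclidean domain and a control on the whole boundary. For a general pair $(M,\Gamma)$ there is no reduction to an ordinary differential equation, and to our knowledge no criterion for global controllability was known.

\medskip
\noindent\textbf{Main results.}
We write $\no{\cdot}$ and $\no{\cdot}_2$ for the norms of $C(M)$ and $L^2(M)$. We fix any smooth function $g\ge0$ on $\p M$ with $\{g>0\}=\Gamma$, and for $k\in\R$ we consider the stationary problem
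\begin{equation}\label{stat}
\cL\phi=0\ \text{ in }M,\qquad \p_n\phi=kg\ \text{ on }\p M .
\end{equation}
By a \emph{signal} of amplitude $K$ we mean a control of the form $b=k(t)g(x)$, $0\le t\le T$, where $k$ is piecewise constant with values in $\{-K,0,K\}$.

Let $e_j$ be the orthonormal Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_1<\lambda_2\le\cdots$, and let $P_N$ be the projection onto the first $N$ of them. Our feedback is specified by a linear map $F$ from the range of $P_N$ to smooth functions on $\p M$ that vanish off $\Gamma$, a threshold $\delta_0>0$, and one fixed signal. It operates as follows:
\begin{equation}\label{fb}
\begin{gathered}
b(t)=FP_Nu(t)\ \text{ as long as }\no{P_Nu(t)}_2<\delta_0;\\
\text{if }\no{P_Nu(t)}_2\ge\delta_0,\text{ play the whole signal and then resume.}
\end{gathered}
\end{equation}

\begin{theorem}[Criterion for global control]\label{t-main}
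Let $d\ge1$ and $\e,p>0$. The following statements about \eqref{ac} are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=1mm,leftmargin=8mm]
\item \textnormal{(Phase flip)} Some control drives the state $u_0\equiv-1$ to a nonnegative state.
\item \textnormal{(Monostability)} For some $k=K>0$, problem \eqref{stat} has exactly one solution.
\item \textnormal{(Universal signal)} There is $K>0$ such that, for each $\delta>0$, one and the same signal of amplitude $K$ yields $\no{u(T)}\le\delta$ for all $u_0\in C(M)$.
\item \textnormal{(Global null controllability)} There are $T,C>0$ such that every $u_0\in C(M)$ is driven exactly to $u(T)=0$ by a control with $|b|\le C$.
\item \textnormal{(Global rapid stabilization)} For each $\eta>0$ there are a feedback \eqref{fb} and a constant $C$ such that
\[
\no{u(t)}\le Ce^{-\eta t}\no{u_0}\quad\text{for all }t\ge0\text{ and all }u_0\in C(M).
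\]
\end{enumerate}
In \textnormal{(e)}, the signal is played at most once along any solution.
\end{theorem}

Thus, whenever the two stable phases can be exchanged, the zero state can be reached as well, no matter how many unstable modes it has. Note that (c) uses a single actuator and no measurement at all. Condition (b) can be tested with sub- and supersolutions, and this leads to the remaining results.

\begin{theorem}[Multiplier condition]\label{t-mult}
Let $M$ be the closure of a smooth bounded domain in $\R^d$, $d\ge2$. If
\begin{equation}\label{mult}
\{x\in\p M:(x-x_0)\cdot n(x)\ge0\}\subset\Gamma\quad\text{for some }x_0\in\R^d,
\end{equation}
then \textnormal{(a)--(e)} hold for all $\e,p>0$.
\end{theorem}

Local controllability of \eqref{ac} requires no condition on $\Gamma$, but global controllability does. For a smooth function $\rho$, let $H[\rho]=\operatorname{div}(\nabla\rho/|\nabla\rho|)$ be the mean curvature of its level sets. It is positive when the sublevel sets are Euclidean balls.

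\begin{definition}[Shields and trapped sets]\label{d-trap}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item A \emph{shield} is a nonempty set $\{\rho<0\}$, where $\rho\in C^\infty(M)$ is positive on $\overline\Gamma$ and satisfies
\[
\nabla\rho\ne0\ \text{ and }\ H[\rho]<0\ \text{ on }\{\rho=0\},\qquad \p_n\rho>0\ \text{ on }\{\rho=0\}\cap\p M .
\]
\item A nonempty compact set $Z\subset M$ is \emph{exposed} at $x_0\in Z$ if there is a smooth function $\rho$ near $x_0$ whose restriction to $Z$ has a local maximum at $x_0$, and such that
\[
\nabla\rho(x_0)\ne0,\qquad H[\rho](x_0)>0,\qquad \p_n\rho(x_0)<0\ \text{ if }x_0\in\p M\setminus\Gamma .
\]
The set $Z$ is \emph{trapped} if it is not exposed at any point.
\end{enumerate}
\end{definition}

These are the strict and the weak form of one notion. Under motion by mean curvature a shield expands, and a trapped set does not shrink. Every closed minimal hypersurface in the interior of $M$ is a trapped set.

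\begin{theorem}[Geometric conditions]\label{t-geo}
Let $d\ge2$ and $p>0$.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=1mm,leftmargin=8mm]
\item If there is no trapped set, then \textnormal{(a)--(e)} hold for all sufficiently small $\e$.
\item If there is a shield, then \textnormal{(a)--(e)} fail for all sufficiently small $\e$. More precisely, given a compact subset of the shield, for small $\e$ the solution with $u_0\equiv-1$ satisfies $u\le-\frac12$ on that subset, for all times and all controls.
\end{enumerate}
\end{theorem}

\begin{corollary}[The hemisphere threshold]\label{c-ball}
Let $M$ be a ball in $\R^d$, $d\ge2$. If $\Gamma$ contains a closed hemisphere, then \textnormal{(a)--(e)} hold for all $\e$. If $\overline\Gamma$ lies in an open hemisphere, then they fail for all small $\e$.
\end{corollary}

In the second case no feedback of any kind stabilizes all solutions, so a smallness assumption like that of \cite{MOY} cannot be removed.

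In the next result the gap between the two parts of Theorem \ref{t-geo} is closed. We call the metric \emph{nondegenerate} if, on every closed connected embedded minimal hypersurface, the scalar Jacobi operator $-\Delta-|\mathrm{II}|^2-\mathrm{Ric}(\mathsf n,\mathsf n)$ has nonzero first eigenvalue. Here $\mathrm{II}$ is the second fundamental form and $\mathsf n$ is a local unit normal. This holds for generic metrics \cite{W3}.

\begin{theorem}[Minimal hypersurfaces]\label{t-min}
Let $2\le d\le7$ and $\Gamma=\p M$. Suppose that $\p M$ has positive mean curvature and that the metric is nondegenerate. Then, for all sufficiently small $\e$, statements \textnormal{(a)--(e)} hold if and only if no smooth compact domain in the interior of $M$ has a minimal boundary.
\end{theorem}

If $M$ is diffeomorphic to a ball, the condition says that $M$ contains no closed embedded minimal hypersurface. For $d=2$ this means no simple closed geodesic. Minimal hypersurfaces therefore play for \eqref{ac} a role comparable to that of rays in the geometric control condition for waves \cite{BLR}.

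Finally, we return to complex-valued solutions.

\begin{theorem}[The complex equation]\label{t-cx}
Let $M$ be the closure of a smooth bounded convex domain in $\R^d$, $d\ge2$, and suppose that $\alpha/\nu=\beta/\kappa$ and $(d-2)p<4$. Assume \textnormal{(b)} with $\e^2=\nu/\gamma$, which is the case under \eqref{mult}. Then for every $u_0\in C(M;\mathbb C)$ there is a complex control that drives the solution of \eqref{cgl} exactly to zero in finite time.
\end{theorem}

Our necessary conditions concern real controls and real solutions only. We do not treat the case $\alpha/\nu\ne\beta/\kappa$, which contains the chaotic regime.

\medskip
\noindent\textbf{Structure.}
Section \ref{s-open} collects the properties of the open-loop problem. Theorem \ref{t-main} is proved in Section \ref{s-ctrl}. Section \ref{s-geo} contains the proofs of Theorems \ref{t-mult}--\ref{t-min} and Corollary \ref{c-ball}. Theorem \ref{t-cx} is proved in Section \ref{s-cx}. Local null controllability with bounded Neumann controls is derived in Appendix \ref{s-app}.

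\section{The open-loop problem}\label{s-open}

Let $S(t)$ be the Neumann semigroup of $\e^2\Delta$ and let $G$ be its kernel. Solutions of \eqref{ac} are understood in the mild sense,
\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\,ds+\e^2\int_0^t\!\!\int_{\p M}G(t-s,\cdot,y)\,b(y,s)\,dy\,ds .
\end{equation}
By the Gaussian bounds for $G$, the last term is continuous and bounded by $C\sqrt t\sup|b|$ for $t\le1$. Since $f$ is $C^1$, the usual contraction argument gives a unique local solution in $C(M)$, with $C^1$ dependence on $u_0$ and $b$. This solution is also a weak solution in $L^2_tH^1_x$. The same facts hold for \eqref{cgl}. In the real case, weak sub- and supersolutions obey the comparison principle. We refer to \cite{He} for the standard semigroup theory used below.

\subsection{A priori estimates}

\begin{lemma}\label{l-apr}
Solutions of \eqref{ac} are global. Let $u,\tilde u$ be solutions with controls $b,\tilde b$.
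\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=8mm]
\item If $|b|\le B$, then $\no{u(t)}\le\no{u_0}+R$ for $t\ge0$ and $\no{u(t)}\le R$ for $t\ge1$. Here $R\ge1$ depends on $B$ but not on $u_0$.
\item $\no{u(t)-\tilde u(t)}_2\le Ce^{Ct}\big(\no{u_0-\tilde u_0}_2+\|b-\tilde b\|_{L^2(\p M\times(0,t))}\big)$.
\item If $b=\tilde b$ on $[s,t]$, then $\no{u(t)-\tilde u(t)}\le e^{t-s}\no{u(s)-\tilde u(s)}$. If moreover $t=s+1$, then $\no{u(t)-\tilde u(t)}\le C\no{u(s)-\tilde u(s)}_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth $\zeta_0\ge0$ with $\p_n\zeta_0=1$. Let $y'=\e^2B\no{\Delta\zeta_0}+f(y)$ with $y(0)=\no{u_0}+1$. Then $y\ge1$, and $f$ decreases on $[1,\infty)$. Hence $B\zeta_0+y(t)$ is a supersolution and its negative is a subsolution. Since $p>0$, the function $y$ is bounded on $[1,\infty)$ independently of $y(0)$. This proves (i) and global existence.

Part (ii) is the energy estimate for $u-\tilde u$, using $f'\le1$ and the trace inequality. For (iii), the bound $f'\le1$ and comparison give $|u(t)-\tilde u(t)|\le e^{t-s}S(t-s)|u(s)-\tilde u(s)|$.
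\end{proof}

\subsection{Stationary solutions}
We shall repeatedly use the following elementary fact. Suppose that $w$ is $C^2$ near $x\in M$, has a local minimum at $x$, and satisfies $\p_nw(x)\ge0$ in case $x\in\p M$. Then
\begin{equation}\label{minpt}
\Delta w(x)\ge0 .
\end{equation}
Indeed, the gradient vanishes at $x$, so the Hessian is nonnegative on a half-space of directions and hence on all directions.

Solutions of \eqref{stat} belong to $C^2(M)$. For a solution $\phi$ with $k\ge0$, \eqref{minpt} yields the \emph{touching principle}:
\begin{equation}\label{touch}
\begin{gathered}
\text{if }\psi\text{ is }C^2,\ \psi\le\phi\text{ near }x,\ \psi(x)=\phi(x),\text{ and }\p_n\psi(x)\le0\text{ in case }x\in\p M,\\
\text{then }\cL\psi(x)\le0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{l-stat}
Let $k\ge0$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=8mm]
\item Problem \eqref{stat} has a smallest solution $\phi_k^-\ge-1$ and a largest solution $\phi_k^+\ge1$. If $k>0$, then $\min\phi_k^->-1$.
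\item For each $\delta>0$ there is $T$ such that every solution of \eqref{ac} with $b=kg$ satisfies $\phi_k^--\delta\le u(t)\le\phi_k^++\delta$ for $t\ge T$.
\item The only positive solution is $\phi_k^+$. In particular, \textnormal{(b)} holds if and only if $\phi_K^->0$ on $M$ for some $K>0$.
\item If $\Gamma'\subset\Gamma$ is compact, then $\phi_k^-\ge1$ on $\Gamma'$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=k\max g$ and take $R$ from Lemma \ref{l-apr}. The constant $-R$ is a stationary subsolution, and $B\zeta_0+R'$ is a stationary supersolution for large $R'\ge R$. The solutions starting from them are monotone in time and converge uniformly to solutions $\phi_k^-$ and $\phi_k^+$ of \eqref{stat}. At time $1$, every solution of \eqref{ac} with $b=kg$ lies between these two data. This gives (ii) and the extremality of $\phi_k^\pm$.

Since $1$ is a subsolution, $\phi_k^+\ge1$. Since $f>0$ on $(-\infty,-1)$, \eqref{minpt} gives $\phi_k^-\ge-1$. For $k>0$ the inequality is strict by the strong maximum principle and Hopf's lemma.

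If $\phi$ is a positive solution, then $\phi\le\phi_k^+$, and Green's formula gives
\[
\int_M\phi\,\phi_k^+\big((\phi_k^+)^p-\phi^p\big)=\e^2k\int_{\p M}g\,(\phi-\phi_k^+)\le0 .
\]
Hence $\phi=\phi_k^+$, which is (iii).

For (iv), choose $\ell>0$ with $f(s)\ge-\ell(s+1)$ on $[-1,1]$. Take $\chi\in C_c^\infty(\Gamma;[0,1])$ with $\chi=1$ on $\Gamma'$, and solve $\e^2\Delta z=\ell z$ with $z=2\chi$ on $\p M$. Then $0\le z\le2$, and $\p_nz\le0$ wherever $\chi=0$. Thus $\p_nz\le kg$ for large $k$. Suppose that $w=\phi_k^-+1-z$ has a negative minimum. At that point $\phi_k^-\in[-1,1)$, so $\e^2\Delta w\le\ell w<0$, contrary to \eqref{minpt}. Therefore $\phi_k^-\ge z-1$.
\end{proof}

\section{Global controllability and stabilization}\label{s-ctrl}

In this section we prove Theorem \ref{t-main}.

\medskip
\noindent\textbf{Outline of the controller design.}
Under (b), holding the control at $Kg$ or at $-Kg$ for a long time erases the memory of the initial datum. We construct an odd family of signals, parametrized by a sphere of large dimension, each of which erases that memory. It is then enough to study the solution that starts from zero, and this solution depends on the signal in an odd way. The Borsuk-Ulam theorem provides a signal for which it vanishes, at the final time, on a fine net of points. A local controller completes the task. The parametrization of bang-bang functions by a sphere comes from the Hobby-Rice theorem \cite{HR,Pi}. Our addition is a hierarchy of time scales, which erases the memory on the whole sphere despite the instability.

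\subsection{Necessity of monostability}
The solution with $u_0=0$ and $b=g$ is positive on $M$ at time $1$, by the strong maximum principle and Hopf's lemma. Let $m>0$ be its minimum at that time. By Lemma \ref{l-apr}(iii), the control $g$ drives any state of norm at most $m/e$ to a nonnegative state. Hence each of (c), (d), (e) implies (a).

Now assume (a), and let $b$ drive $-1$ to $u(T)\ge0$. Extend $b$ by $g$ on $[T,T+1]$, so that $u(T+1)\ge m$. For $K\ge1$, the controls $b_K=\min(b,Kg)$ agree with $b$ on $[T,T+1]$, and they converge to $b$ in $L^2$ as $K\to\infty$. By Lemma \ref{l-apr}(ii),(iii), the corresponding solutions satisfy $u_K(T+1)>0$ for large $K$. Since $\phi_K^-\ge-1$ and $Kg\ge b_K$, comparison gives $\phi_K^-\ge u_K(T+1)>0$. By Lemma \ref{l-stat}(iii), this is (b).

\subsection{Construction of the universal signal}
We prove that (b) implies (c). Let $\phi$ be the unique solution of \eqref{stat} with $k=K$. For $t\ge1$, define
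\[
\sigma(t)=\sup\big\{\no{u(t)-\phi}:\ u_0\in C(M),\ b=Kg\big\}.
\]
By Lemma \ref{l-stat}(ii), $\sigma(t)\to0$ as $t\to\infty$. Since $f$ is odd, it follows that
\begin{equation}\label{sync}
\text{if }b=Kg\text{ or }b=-Kg\text{ is held for a time }t\ge1,\text{ any two solutions end within }2\sigma(t).
\end{equation}

Fix $\delta>0$ and let $R$ correspond to $B=K\max g$ in Lemma \ref{l-apr}. By parabolic smoothing, the states obtained from the ball $\no{u_0}\le R$ after one unit of time with $b=0$ form an equicontinuous set $\mathcal E$. Hence there are points $x_1,\dots,x_J\in M$ such that
\begin{equation}\label{net}
v\in\mathcal E,\quad v(x_1)=\dots=v(x_J)=0\quad\Longrightarrow\quad\no v\le\delta/2 .
\end{equation}
Choose $T_J,T_{J-1},\dots,T_0\ge1$, in this order, so that
\begin{equation}\label{hier}
2\sigma(T_j)\exp\Big(1+\sum_{i>j}T_i\Big)\le\delta/2,\qquad 0\le j\le J,
\end{equation}
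and set $T=1+T_0+\dots+T_J$.

Let $\mathbb S=\{s\in\R^{J+1}:\max_j|s_j|=1\}$. To each $s=(s_0,\dots,s_J)\in\mathbb S$ we associate the function $k_s$ on $[0,T]$ that takes successively
\begin{itemize}[leftmargin=8mm]
\item the value $0$, for a time $\sum_j(1-|s_j|)T_j$;
\item the value $K\operatorname{sgn}s_j$, for a time $|s_j|T_j$, in the order $j=0,1,\dots,J$;
\item the value $0$, for one unit of time.
\end{itemize}
The map $s\mapsto k_s$ is odd and continuous from $\mathbb S$ to $L^2(0,T)$.

Let $v_s$ be the solution with initial datum $0$ and control $k_sg$. Then $v_{-s}=-v_s$ and $v_s(T)\in\mathcal E$. By Lemma \ref{l-apr}(ii),(iii), $v_s(T)$ depends continuously on $s$ in $C(M)$. Therefore
\[
\mathbb S\ni s\longmapsto\big(v_s(x_1,T),\dots,v_s(x_J,T)\big)\in\R^J
\]
is a continuous odd map on a $J$-dimensional sphere. By the Borsuk-Ulam theorem it vanishes at some $s$, which we now fix. By \eqref{net}, $\no{v_s(T)}\le\delta/2$.

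Let $u$ be the solution with the same control and an arbitrary initial datum. There is an index $j$ with $|s_j|=1$. By \eqref{sync}, $u$ and $v_s$ are within $2\sigma(T_j)$ at the end of the $j$th stage. The remaining time is at most $1+\sum_{i>j}T_i$. Lemma \ref{l-apr}(iii) and \eqref{hier} then give $\no{u(T)-v_s(T)}\le\delta/2$. Thus $\no{u(T)}\le\delta$, and (c) is proved.

Taking for $\delta$ the radius of local null controllability in Lemma \ref{l-loc}, we also obtain (d).

\subsection{Stabilization by a finite-dimensional feedback}
It remains to show that (c) implies (e). Given $\eta>0$, fix $N\ge1$ with $\frac12\e^2\lambda_{N+1}-1\ge\eta+1$. Write $y=P_Nu=\sum_{j\le N}y_je_j$ and $z=u-y$.

\smallskip
\noindent\emph{The low modes.}
For $b=g\sum_{i\le N}c_ie_i$ we have
\[
y_j'=(1-\e^2\lambda_j)y_j+\e^2\sum_{i\le N}c_i\int_{\p M}ge_ie_j-\int_M|u|^pu\,e_j,\qquad j\le N .
\]
The linear part of this system is controllable. Otherwise, by the Hautus test, some Neumann eigenfunction $e\ne0$ would satisfy $\int_{\p M}ge^2=0$. It would then have zero Cauchy data on $\Gamma$, which is impossible by unique continuation \cite{Ar}. By pole placement we can choose $b=Fy$ so that the linear part decays at least like $e^{-(\eta+1)t}$.

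\smallskip
\noindent\emph{The high modes.}
Suppose that $b=Fy$ and $\no y_2\le1$. Multiply the equation by $z$. By monotonicity, $\int|u|^pu\,z\ge\int|y|^py\,z$. Since $z$ has mean zero, the trace and Poincar\'e inequalities give
\begin{equation}\label{high}
\frac12\frac d{dt}\no z_2^2\le-\e^2\no{\nabla z}_2^2+\no z_2^2+C\no y_2\no{\nabla z}_2\le-(\eta+1)\no z_2^2+C\no y_2^2 .
\end{equation}
Moreover, $|u|$ is dominated by the solution of $w_t=\e^2\Delta w+w$, $\p_nw=|b|$, that starts from $|u(t-1)|$. Hence
\begin{equation}\label{sup}
\no{u(t)}\le C\no{u(t-1)}_2+C\sup_{[t-1,t]}\no y_2,\qquad t\ge1 .
\end{equation}

Estimates \eqref{high} and \eqref{sup} also hold for the linearized closed loop, with no restriction on $y$. Its semigroup therefore decays in $C(M)$ at a rate larger than $\eta$. The nonlinear term is $O(\no u^{1+p})$ in $C(M)$. By Duhamel's formula there are $r_0>0$ and $C_0\ge1$ such that, under the feedback $b=Fy$,
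\begin{equation}\label{locstab}
\no{u_0}\le r_0\quad\Longrightarrow\quad\no{u(t)}\le C_0e^{-\eta t}\no{u_0}\quad\text{for }t\ge0 .
\end{equation}

\smallskip
\noindent\emph{Choice of the threshold and the signal.}
Let $\delta_0\le1$, and suppose that the threshold is not reached on $[0,T_1]$. By Lemma \ref{l-apr}(i), $\no{u(1)}$ is bounded independently of $u_0$ and $\delta_0$. Then \eqref{high} and \eqref{sup} give $\no{u(T_1)}\le C_1\delta_0$, provided that $T_1$ is large in terms of $\delta_0$. Here $C_1$ does not depend on $u_0$ or $\delta_0$.

Fix $\delta_0=\min(1,r_0/C_1)$ and the corresponding $T_1$. Choose $\delta\in(0,r_0]$ with $C_0|M|^{1/2}\delta<\delta_0$, and $T_2$ with $C_0e^{-\eta T_2}r_0\le\delta$. In \eqref{fb}, use the signal given by (c) for this $\delta$, and let $T$ be its duration.

By \eqref{locstab}, once $\no u\le\delta$ while the linear feedback is active, the threshold is never reached again and $u$ decays at rate $\eta$. This situation occurs no later than $T_*=T_1+T_2+T$. Indeed, if the threshold is reached by the time $T_1+T_2$, it occurs at the end of the signal. If not, then $\no{u(T_1)}\le r_0$, and hence $\no{u(T_1+T_2)}\le\delta$.

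For $\no{u_0}\le\delta$, the estimate in (e) is \eqref{locstab}. For $\no{u_0}>\delta$, the control is bounded independently of $u_0$, so Lemma \ref{l-apr}(i) gives $\no{u(t)}\le(1+R/\delta)\no{u_0}$ on $[0,T_*]$. Together with the subsequent decay, this proves (e) and completes the proof of Theorem \ref{t-main}. \qed

\section{Geometric conditions}\label{s-geo}

We now test condition (b) with transition layers. Layer sub- and supersolutions are classical in the singular limit of \eqref{ac}, see \cite{Ch,ESS,BS}. So is the link between stable patterns and minimal surfaces \cite{KS}. Definition \ref{d-trap}(ii) is modeled on the weak notion of minimality in \cite{W2}.

Let $q$ be the odd increasing solution of $q''+f(q)=0$ with $q(\pm\infty)=\pm1$. Since $f'(\pm1)=-p<0$, the functions $1-|q|$, $q'$ and $q''$ decay exponentially. There are $c_*,C_*>0$ such that, for all small $\delta>0$,
\begin{equation}\label{shift}
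f(q-\delta)-f(q)\ge\delta(c_*-C_*q'),\qquad f(q+\delta)-f(q)\le-\delta(c_*-C_*q').
\end{equation}
Indeed, $f'\le-p/2$ near $\pm1$, and $q'$ is bounded below where $q$ is not near $\pm1$. Consequently, if $|\nabla r|=1$, then
\begin{equation}\label{layer}
\cL\big(q(r/\e)-\delta\big)\ge q'(r/\e)\,(\e\Delta r-C_*\delta)+c_*\delta .
\end{equation}

We regard $M$ as a subset of a larger manifold, so that signed distance functions are also defined near $\p M$. We shall use that any two disjoint compact subsets of $M$ are separated by a smooth cutoff $\zeta:M\to[0,1]$ with $\p_n\zeta=0$. Such a cutoff is obtained by making an ordinary one constant along the normal lines in a thin collar.

\subsection{The multiplier condition (Proof of Theorem \ref{t-mult})}
The argument is a sliding argument of the kind used for star-shaped obstacles in \cite{BHM}. Let $\Gamma'$ be the compact set in \eqref{mult}. By Lemma \ref{l-stat}, we can choose $K>0$ such that $\phi=\phi_K^-$ satisfies $\phi\ge1$ on $\Gamma'$ and $\min\phi>-1$. Set
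\[
\psi_t(x)=q\big((|x-x_0|-t)/\e\big),\qquad\text{so that}\qquad\cL\psi_t=\frac{\e(d-1)}{|x-x_0|}\,q'>0\quad\text{for }x\ne x_0 .
\]
For large $t$ we have $\psi_t<\phi$ on $M$. Decrease $t$, and suppose that a first contact occurs at a point $x$.

This point is not on $\Gamma'$, where $\psi_t<1\le\phi$. It is not $x_0$ either. Indeed, if $x_0\in\p M$ then $x_0\in\Gamma'$, and if $x_0$ is interior then the conical singularity of $\psi_t$ prevents $\phi-\psi_t$ from having a minimum there. On $\p M\setminus\Gamma'$ we have $\p_n\psi_t<0$. Hence \eqref{touch} applies at $x$ and contradicts $\cL\psi_t>0$. Thus $\psi_t<\phi$ for all $t$, so $\phi\ge1$ and (b) holds. \qed

\subsection{Shields (Proof of Theorem \ref{t-geo}(ii))}
Let $\{\rho<0\}$ be a shield, fix $0<\rho_0<\min_{\overline\Gamma}\rho$, and let $u$ be a solution with $u_0\equiv-1$ and any control.

We first bound $u$ away from $\Gamma$ by an argument of Keller-Osserman type. Take a cutoff $\zeta$ with $\p_n\zeta=0$ that equals $1$ on $\{\rho\le\rho_0\}$ and vanishes near $\overline\Gamma$. On $\{\zeta>0\}$ let $v=(A\e/\zeta)^m$, where $m=\max(2,2/p)$. We have $f(1+v)\le-cv(1+v^p)$, and
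\[
\e^2\Delta v\le C\e^2\zeta^{-2}v=CA^{-2}v^{1+2/m}\le CA^{-2}v(1+v^p).
\]
Thus $1+v$ is a supersolution for a large $A$ independent of $\e$. It satisfies the homogeneous Neumann condition and tends to infinity as $\zeta\to0$. By comparison, for small $\e$,
\begin{equation}\label{ko}
u\le1+A^2\e^2\quad\text{on }\{\rho\le\rho_0\},\text{ for all }t\ge0 .
\end{equation}

Next, let $r$ be the signed distance to the zero set of $\rho$, with the sign of $\rho$. On a thin neighborhood $\{|r|\le2h\}$ of that set, $r$ is smooth, $\Delta r\le-c<0$, and $\p_nr>0$ at boundary points. Let $\chi$ be smooth, odd and nondecreasing, with $\chi(s)=s$ for $0\le s\le h$ and $\chi$ constant for $s\ge2h$. Extend $\tilde r=\chi(r)$ to $M$ by the constants $\pm\chi(2h)$, according to the sign of $\rho$, and put
\[
\Psi=q(\tilde r/\e)+\e^{3/2}.
\]
Then $\Psi>-1$ and $\p_n\Psi\ge0$. Where $|\tilde r|<h$, \eqref{shift} gives
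\[
\cL\Psi\le q'\,(-c\e+C_*\e^{3/2})-c_*\e^{3/2}.
\]
Elsewhere $q'$ and $q''$ are exponentially small, and $\cL\Psi\le-c_*\e^{3/2}+O(e^{-c/\e})$. So $\cL\Psi<0$ on $M$ for small $\e$.

On $\{\rho=\rho_0\}$ we have $\Psi\ge1+\frac12\e^{3/2}$, which exceeds $u$ by \eqref{ko}. The control vanishes on $\p M\cap\{\rho\le\rho_0\}$. Comparison on $\{\rho\le\rho_0\}$ therefore gives $u\le\Psi$ there for all times. Since $\Psi\to-1$ locally uniformly on $\{\rho<0\}$ as $\e\to0$, the claim follows. \qed

\subsection{Trapped sets (Proof of Theorem \ref{t-geo}(i))}\label{s-trap}
Suppose that (b) fails along a sequence $\e=\e_j\to0$. By Lemma \ref{l-stat}, for each $j$ there is a solution $\phi_j\ge-1$ of \eqref{stat}, with a large $k=k_j$, such that
\[
\phi_j\ge1\ \text{ on }\{g\ge1/j\},\qquad Z_j:=\{\phi_j\le0\}\ne\emptyset .
\]
After passing to a subsequence, $Z_j$ converges in the Hausdorff distance to a nonempty compact set $Z$. We show that $Z$ is trapped.

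\begin{lemma}\label{l-away}
For each compact $Y\subset M\setminus Z$ there is $C$ such that $\phi_j\ge1-C\e_j^2$ on $Y$ for large $j$.
\end{lemma}

\begin{proof}
Take a cutoff $\zeta$ with $\p_n\zeta=0$ that equals $1$ on $Y$ and vanishes near $Z$. Let $c\in(0,1)$ be a regular value of $\zeta$, and put $\xi=(\zeta-c)^2$ on $U=\{\zeta\ge c\}$. The function $\Delta\xi=2|\nabla\zeta|^2+2(\zeta-c)\Delta\zeta$ is positive near $\{\zeta=c\}$. Hence $\Delta\xi\ge-C\xi$ on $U$.

For large $j$, $\phi_j>0$ on $U$. Let $\theta>0$ be the largest number with $\theta\xi\le\phi_j$ on $U$. Equality holds at some $x$ with $\zeta(x)>c$, and \eqref{touch} gives $\phi_j(x)^p\ge1-C\e_j^2$. Since $\xi$ attains its maximum at every point of $Y$, we have $\phi_j\ge\theta\xi\ge\theta\xi(x)=\phi_j(x)$ on $Y$.
\end{proof}

Suppose that $Z$ is exposed at $x_0$ by a function $\rho$. Replacing $\rho$ by $\rho-\rho(x_0)-\operatorname{dist}(\cdot,x_0)^4$, we may assume that the local maximum is strict and equal to zero. Let $r$ be the signed distance to $\{\rho=0\}$, with the sign of $\rho$. On a small closed ball $B\subset M$ centered at $x_0$, the following hold:
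\begin{itemize}[leftmargin=8mm]
\item $r$ is smooth, $\Delta r\ge c>0$, and $r<0$ on $Z\cap B\setminus\{x_0\}$;
\item either $B\cap\p M\subset\Gamma$, or $\p_nr<0$ on $B\cap\p M$.
\end{itemize}
Let $B'$ be the relative boundary of $B$ in $M$, and choose $h>0$ with $r<-2h$ on $Z\cap B'$. With $\e=\e_j$, consider
\[
\psi_t=q\big((r-t)/\e\big)-\e^{3/2},\qquad t\ge-h .
\]
For large $j$, \eqref{layer} shows that $\cL\psi_t>0$ on $B$. Moreover $\psi_t<\phi_j$ on $B'$ for all $t\ge-h$. On the part where $r\ge-2h$ this follows from Lemma \ref{l-away}, and on the remaining part $\psi_t<-1$.

For large $t$ we have $\psi_t<-1\le\phi_j$ on $B$. Decrease $t$ to $-h$. A first contact cannot occur on $B'$. If $B\cap\p M\subset\Gamma$, it cannot occur on $\p M$ either, because $\phi_j\ge1$ on $B\cap\p M$ for large $j$. In all other cases it is excluded by \eqref{touch}. Hence $\phi_j>\psi_{-h}$ on $B$, and so $\phi_j>0$ on $B\cap\{r>-h/2\}$ for all large $j$. This contradicts $x_0\in Z$. Therefore $Z$ is trapped. \qed

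\begin{proof}[Proof of Corollary \ref{c-ball}]
Let $M$ be the unit ball. If the open set $\Gamma$ contains $\p M\cap\{x_1\ge0\}$, then \eqref{mult} holds with $x_0=(-R,0,\dots,0)$ and $R$ large. If $\overline\Gamma\subset\{x_1>0\}$, take $\rho=x_1-2\theta-\theta|x|^2$ with $\theta>0$ small. Then $\rho>0$ on $\overline\Gamma$ and $H[\rho]<0$. On $\{\rho=0\}\cap\p M$ we have $\p_n\rho=x_1-2\theta=\theta>0$. Thus $\{\rho<0\}$ is a shield.
\end{proof}

\subsection{Minimal hypersurfaces (Proof of Theorem \ref{t-min})}
On a closed connected minimal hypersurface, let $\mu\ne0$ be the first eigenvalue of the scalar Jacobi operator and let $\omega>0$ be the corresponding eigenfunction. The normal graph of $t\omega$ in the direction $\mathsf n$ has, with respect to that direction, the mean curvature
\begin{equation}\label{graph}
t\mu\omega+O(t^2).
\end{equation}

Suppose first that a smooth compact domain in the interior of $M$ has a minimal boundary. Replace each boundary component by its outward normal graph of $t\omega$, with $|t|$ small and $t\mu<0$. By \eqref{graph} this produces a shield, and Theorem \ref{t-geo}(ii) applies.

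Suppose now that there is no such domain. Trapped sets may still exist, for example a minimal hypersurface that does not separate. We show that they do not obstruct control.

\smallskip
\noindent\emph{Step 1: location of the trapped sets.}
We use the following theorem of White \cite[Theorem 11.1]{W1}; for $d=2$ see also \cite{Gr}. Let a compact region with smooth boundary of positive mean curvature, in a manifold of dimension $d\le7$, evolve by the level set mean curvature flow. Then the evolving regions decrease to a compact, possibly empty, set whose boundary is a smooth closed embedded minimal hypersurface. Apply this to $M$ and call the limit $M_\infty$. If $M_\infty$ had interior points, the closure of its interior would contain a domain of the excluded type. Hence $M_\infty$ is a finite, possibly empty, union of disjoint closed minimal hypersurfaces in the interior of $M$.

Every trapped set $Z$ lies in $M_\infty$. Indeed, $Z$ does not meet $\p M$, where it would be exposed by $\rho=-\operatorname{dist}(\cdot,\p M)$. Consider a smooth family of compact regions, initially disjoint from $Z$, whose outward velocity is strictly less than the outward component of the mean curvature vector. At a first contact with $Z$ the velocity would be nonnegative. The mean curvature vector would then point strictly outward, and the boundary of the region would expose $Z$. So there is no contact, which means that the constant family $Z$ is a weak set flow. The level set flow is the largest weak set flow starting in $M$ (see \cite{HW}), and thus $Z\subset M_\infty$.

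On each component $\Sigma$ of $M_\infty$ we have $\mu>0$. Otherwise, by \eqref{graph}, the tube of radius $t\omega$ around $\Sigma$ would have a boundary of negative mean curvature for small $t>0$. It would be a trapped set not contained in $M_\infty$.

\smallskip
\noindent\emph{Step 2: the negative phase has width $O(\e)$.}
Assume that (b) fails along a sequence $\e=\e_j\to0$, and let $\phi_j$ and $Z$ be as in Section \ref{s-trap}. Then $Z\subset M_\infty$, so $Z$ meets some component $\Sigma$. We work in a thin tube $V=\{|s|\le h\}$ around $\Sigma$ that is disjoint from $\p M$ and from the other components. Here $s$ is the signed distance to $\Sigma$. If $\Sigma$ is one-sided, we lift everything to the double cover of the tube.

For $0\le t\le t_0$, with $t_0$ small, let $r_t$ be the signed distance to the graph $\{s=t\omega\}$. By \eqref{graph}, on $V$ we have
\[
\Delta r_t\ge ct-C|r_t|,\qquad|r_t-s|\le Ct .
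\]
Set $\psi_t=q(r_t/\e)-\Lambda\e^2$, with $\Lambda$ to be chosen. Since $|r_t|\,q'(r_t/\e)\le C\e$, \eqref{layer} gives
\[
\cL\psi_t\ge q'(r_t/\e)\,\e\,(ct-C_*\Lambda\e)+(c_*\Lambda-C)\e^2 .
\]
For large $\Lambda$, this is positive whenever $t\ge t_\e:=C_*\Lambda\e/c$.

On a fixed neighborhood of $\Sigma$, the function $r_{t_0}$ is bounded above by a negative constant. There $\psi_{t_0}<-1$ for small $\e$. On the rest of $V$, which includes $\p V$, Lemma \ref{l-away} gives $\psi_t<\phi_j$ for all $t$, once $\Lambda$ is large. We fix such a $\Lambda$ and decrease $t$ from $t_0$ to $t_\e$. By \eqref{touch} there is no contact, so $\phi_j>\psi_{t_\e}$ on $V$. Repeating the argument with $-s$ in place of $s$, we obtain a constant $A>0$ such that
\begin{equation}\label{thin}
\phi_j\ge q\big(|s|/\e-A\big)-\Lambda\e^2\quad\text{on }V,\text{ for large }j .
\end{equation}

\smallskip
\noindent\emph{Step 3: the two layers annihilate.}
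Choose $m\in(0,1)$ with $-m<q(-A)$. The solution of $w''+f(w)=0$ with $w(0)=m$, $w'(0)=0$ is even and periodic, and it equals $-m$ at some time $\ell>0$. By continuity, for small $\theta>0$ the solution of
\[
w''+f(w)=\theta,\qquad w(0)=m,\quad w'(0)=0,
\]
satisfies $\max_{[-\ell,\ell]}w<1$ and $w(\pm\ell)<q(-A)$. Fix $t_1$ with $q(t_1-\ell-A)>\max_{[-\ell,\ell]}w$.

For $|t|\le t_1$, consider $W_t=w(s/\e-t)$ on the slab $\{|s/\e-t|\le\ell\}$. For small $\e$ this slab lies in $V$, and $\cL W_t=\theta+\e w'\Delta s>0$. By \eqref{thin}, $W_t<\phi_j$ on the boundary of the slab, and $W_{t_1}<\phi_j$ on the whole of its slab. Decrease $t$ from $t_1$ to $-t_1$. By \eqref{touch} there is no contact, so $\phi_j>m$ for $|s|\le t_1\e$. For $|s|\ge t_1\e$ we have $\phi_j>0$ by \eqref{thin}.

Thus $\phi_j>0$ on $V$ for all large $j$, which contradicts $Z\cap\Sigma\ne\emptyset$. Hence (b) holds for all small $\e$. \qed

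\section{The complex equation}\label{s-cx}

In this section we prove Theorem \ref{t-cx}. Let $a=\alpha/\nu=\beta/\kappa$. After the rescaling that leads to \eqref{ac}, and multiplication of the solution and the control by $e^{iat}$, problem \eqref{cgl} becomes
\begin{equation}\label{var}
u_t=(1+ia)\,\cL u,\qquad\p_nu=b .
\end{equation}
We identify $\mathbb C$ with $\R^2$. For $b=0$, the energy
\[
E(u)=\int_M\frac{\e^2}2|\nabla u|^2-\frac12|u|^2+\frac1{p+2}|u|^{p+2}
\]
satisfies $\frac d{dt}E=-\no{\cL u}_2^2$. Since $(d-2)p<4$, the resulting $H^1$ bound and parabolic smoothing show that uncontrolled solutions are global and precompact in $C^1(M)$ for $t\ge1$. Their limit points are equilibria.

We write $v\rightsquigarrow w$ if $w$ belongs to the closure in $C(M)$ of the set of states reachable from $v$. By continuous dependence, this relation is transitive. In view of Lemma \ref{l-loc}, it suffices to prove that $u_0\rightsquigarrow0$. There is no comparison principle for \eqref{var}, so we follow steady states as in \cite{CT}. The required continuum is provided by a parity argument.

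\subsection{A continuum of steady states}

\begin{lemma}\label{l-cont}
Assume \textnormal{(b)}. Then the pairs $(0,1)$ and $(0,0)$ lie in the same connected component of
\[
\mathcal S=\{(k,\phi)\in[-K,K]\times C(M;\R):\phi\text{ solves }\eqref{stat}\}.
\]
\end{lemma}

\begin{proof}
The set $\mathcal S$ is compact, by Lemma \ref{l-apr}(i) and elliptic regularity, and $\mathcal S=-\mathcal S$. It is the solution set of $\phi=\mathcal T(k,\phi)$, where $w=\mathcal T(k,\phi)$ solves
\[
w-\e^2\Delta w=\phi+f(\phi),\qquad\p_nw=kg .
\]
The map $\mathcal T$ is compact and odd.

Let $\mathcal C$ be the component of $(0,0)$, so that $\mathcal C=-\mathcal C$. Suppose that $\mathcal C$ does not meet $\{|k|=K\}$. As in \cite{Ra}, there is then an open and closed subset of $\mathcal S$ that contains $(0,0)$ and does not meet $\{|k|=K\}$. Intersect it with its negative, and let $\mathcal O$ be a small symmetric neighborhood of the result whose closure contains no other point of $\mathcal S$. The Leray-Schauder degree of $I-\mathcal T(k,\cdot)$ on the slice $\mathcal O_k$ is independent of $k$. It vanishes for $k=K$, and it is odd for $k=0$ by Borsuk's theorem. This is a contradiction.

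Hence $\mathcal C$ meets $\{k=K\}$, and by (b) it contains $(K,\phi_K^+)$. Finally, by Lemma \ref{l-stat}, the compact set $\{(k,\phi)\in\mathcal S:k\ge0,\ \phi\ge1\}$ is the graph of $k\mapsto\phi_k^+$. This map is therefore continuous, and its graph joins $(K,\phi_K^+)$ to $(0,1)$.
\end{proof}

\subsection{Motion along the continuum}\label{s-move}
Let $\phi$ be a real or complex solution of \eqref{stat}. The linearization of \eqref{var} at $\phi$ is $z_t=-(1+ia)Lz$, where $L=-\e^2\Delta-Df(\phi)$, with Neumann conditions, is self-adjoint on $L^2(M;\R^2)$. It generates an analytic semigroup with compact resolvent. Hence the spectral subspace associated with $\{\operatorname{Re}\lambda\ge0\}$ is finite-dimensional.

The projection of the linearized control system onto this subspace is controllable. Indeed, an eigenfunction $w$ of the adjoint operator satisfies $|\Delta w|\le C|w|$ and $\p_nw=0$. By unique continuation it cannot vanish on $\Gamma$, and this is the Hautus condition. As in Section \ref{s-ctrl}, pole placement gives a bounded feedback $F$ of finite rank for which the linearized closed loop is exponentially stable in $L^2$, and hence in $C(M)$.

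Now let $(k,\phi)\in\mathcal S$, and let $(k',\phi')\in\mathcal S$ be close to it. Apply the control $b=k'g+F(u-\phi')$. Then $z=u-\phi'$ solves the same linear closed-loop equation, with the additional term
\[
(1+ia)\big[f(\phi'+z)-f(\phi')-Df(\phi)z\big].
\]
This term is bounded by an arbitrarily small multiple of $\no z$ when $\no z$ and $\no{\phi'-\phi}$ are small. So $\phi'$ attracts a ball whose radius is independent of $(k',\phi')$. It follows that $\phi\rightsquigarrow\phi'$ and $\phi'\rightsquigarrow\phi$ for all $(k',\phi')\in\mathcal S$ sufficiently close to $(k,\phi)$. By connectedness and Lemma \ref{l-cont}, $1\rightsquigarrow0$. By gauge invariance,
\begin{equation}\label{circle}
e^{i\theta}\rightsquigarrow0\quad\text{for all }\theta\in\R .
\end{equation}

\subsection{Descent to a constant state}
Uncontrolled equilibria satisfy $|\phi|\le1$ by the maximum principle. Those with $u_0\rightsquigarrow\phi$ therefore form a nonempty compact subset of $C^1(M)$. Let $\phi$ minimize $E$ on this set, and let $Q$ be the quadratic form of $L$ on $H^1$, that is, the second variation of $E$ at $\phi$.

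We claim that $Q\ge0$. Along the free linearized flow,
\[
\frac d{dt}Q(z)=-2\no{Lz}_2^2,\qquad\text{and}\qquad\no{Lz}_2^2\ge c\,|Q(z)|\ \text{ when }Q(z)<0 .
\]
If $Q$ takes a negative value, some solution thus grows exponentially, and there is spectrum in $\{\operatorname{Re}\lambda>0\}$. By Section \ref{s-move}, there is a control $b$, supported in $0\le t\le1$, such that the linearized solution with $z(0)=0$ grows exponentially. Then $\int_1^\infty\no{Lz}_2^2\,dt=\infty$, since otherwise $\no{z(t)}_2=O(\sqrt t)$. Consequently $Q(z(t_1))<0$ for some $t_1>1$.

The solution of \eqref{var} with datum $\phi$ and control $\delta b$ satisfies $u(t_1)=\phi+\delta z(t_1)+o(\delta)$ in $C^1(M)$. For small $\delta$, its energy is less than $E(\phi)$. Its subsequent free evolution accumulates at an equilibrium of energy less than $E(\phi)$, which is impossible. This proves the claim.

It follows that $\phi$ is constant, by the argument of Jimbo and Morita \cite{JM}, which we recall. Differentiating the equation and integrating by parts, we find
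\[
0\le\sum_{i=1}^dQ(\p_i\phi)=\frac{\e^2}2\int_{\p M}\p_n|\nabla\phi|^2=-\e^2\int_{\p M}\mathrm{II}(\nabla\phi,\nabla\phi)\le0,
\]
where the last inequality uses convexity. So each $\p_i\phi$ minimizes $Q$ and therefore satisfies the Neumann condition. Moreover, $\nabla\phi=0$ on the nonempty open part of $\p M$ where $\mathrm{II}$ is positive definite. Unique continuation gives $\nabla\phi\equiv0$.

Hence $\phi=0$ or $\phi=e^{i\theta}$. By \eqref{circle}, $u_0\rightsquigarrow0$, and Theorem \ref{t-cx} is proved. \qed

\appendix

\section{Local null controllability with bounded Neumann controls}\label{s-app}

The following lemma is of a known type (compare \cite{RZ,XZ}), and the iteration in its proof is standard (see \cite{Ma}). We include it because we need bounded Neumann controls.

\begin{lemma}\label{l-loc}
For any $M,\Gamma,\e,p$ and $a\in\R$, there is $\delta>0$ with the following property. Every $u_0\in C(M)$ with $\no{u_0}\le\delta$ is driven to zero under \eqref{var}, at time $2$, by a control with $|b|\le1$. If $a=0$ and $u_0$ is real, then $b$ can be taken real.
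\end{lemma}

\begin{proof}
We first consider the linear equation $y_t=(1+ia)(\e^2\Delta y+y)$. We claim that, for $0<\tau\le1$, each $y_0\in C(M)$ can be driven to $y(\tau)=0$ with
\begin{equation}\label{cost}
\sup|b|+\sup|y|\le e^{C/\tau}\no{y_0}.
\end{equation}

Push a small piece of $\Gamma$ outward to obtain a smooth compact manifold $\widetilde M\supset M$ with $\p M\setminus\Gamma\subset\p\widetilde M$. Let $B$ be a closed ball in the interior of $\widetilde M\setminus M$. Linear combinations $v$ of Neumann eigenfunctions of $\widetilde M$ with eigenvalues at most $\lambda$ satisfy
\[
\no v_{L^2(\widetilde M)}\le Ce^{C\sqrt\lambda}\no v_{L^2(B)},
\]
see \cite{BM}. By the Lebeau-Robbiano method \cite{LR,Mi}, the linear equation on $\widetilde M$ is then null controllable in $L^2$, in time $\tau/2$, by a source supported in $B$, at a cost $e^{C/\tau}$.

Let $y^0$ be the uncontrolled solution on $M$ with datum $y_0$, and let $\theta(t)=\max(1-2t/\tau,0)$. Let $\tilde y$ solve the Neumann problem on $\widetilde M$ with zero initial datum and the following source. On $[0,\tau/2]$ the source is $-\theta'y^0$, extended by zero outside $M$. On $[\tau/2,\tau]$ it is a control supported in $B$ that gives $\tilde y(\tau)=0$.

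For $t\le1$, the semigroup on $\widetilde M$ has norm $O(t^{-1/2})$ from $L^\infty$ to $C^1$. Since $B$ and $M$ are disjoint, it is also uniformly bounded from $L^2(B)$ to $C^1(M)$. Hence $\no{\tilde y(t)}_{C^1(M)}\le e^{C/\tau}\no{y_0}$. The function $y=\theta y^0+\tilde y|_M$ and the control $b=\p_n\tilde y|_{\p M}$ satisfy \eqref{cost}, and $b$ vanishes off $\Gamma$. In the real case we take real parts.

If the same control is applied to \eqref{var} and $\sup|y|$ is small, Duhamel's formula gives $\sup|u-y|\le C\sup|y|^{1+p}$. We apply this on consecutive intervals of lengths $\tau_j=(j+1)^{-2}$, $j\ge0$. The norms $r_j$ of the solution at the left endpoints satisfy
\[
r_{j+1}\le C\big(e^{C(j+1)^2}r_j\big)^{1+p},
\]
as long as $e^{C(j+1)^2}r_j$ is small. If $\Lambda$ is large and $r_0\le\delta:=e^{-\Lambda}$, induction gives
\[
r_j\le\exp\big(-\Lambda(1+p/2)^j\big).
\]
The controls are then bounded by $1$, and the solution tends to zero as $t\to\sum_j\tau_j<2$. We set $b=0$ afterwards.
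\end{proof}

\end{document}
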